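\documentclass[12pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\half}{\tfrac12(1,1,1)}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Fano 3-folds without elephants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the largest degree of a Fano 3-fold with canonical
singularities and empty anticanonical system is exactly $3/2$. In Gorenstein
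index~2, the degrees that occur are $1/2$, $1$ and $3/2$.
\end{abstract}

\section{Introduction}

We work over $\C$. By a {\em weak Fano 3-fold} we mean a normal projective
3-fold $X$ with canonical singularities for which $-K_X$ is nef and big; it is
a {\em Fano 3-fold} if $-K_X$ is ample. Its {\em degree} is $-K_X^3$, its
{\em Gorenstein index} is the least $m>0$ for which $mK_X$ is Cartier, and an
{\em elephant} is a member of $|{-K_X}|$.

Much of the classification of Fano 3-folds starts from an elephant, so it is a
basic problem to decide when there is one. In Gorenstein index~1 there always
is, and the general one is a K3 surface with Du Val singularities, by Shokurov
\cite{Sh} and Reid \cite{Rk}. Alexeev \cite{Al} and Takagi \cite{Ta} study
elephants in higher index, assuming that $h^0(-K_X)$ is large enough. But
elephants need not exist at all. The standard example is Iano-Fletcher's
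$X_{12,14}\subset\P(2,3,4,5,6,7)$, of degree $1/30$ and Gorenstein index~30
\cite{Fl}. Further cases in codimension~4 were predicted by
Alt{\i}nok--Brown--Reid \cite{ABR}, and some of them are constructed by
Coughlan--Ducat \cite{CD}. Chen--Chen \cite{CC} and Chen--Jiang \cite{CJ}
analyse the numerical possibilities, and \cite[\S3.5]{CJ} points out how
scarce the examples are.

This paper determines how large the degree, and how small the Gorenstein
index, can be when there is no elephant. The simplest case already shows that
non-vanishing fails for the mildest non-Gorenstein singularities.

\begin{thm}
\label{th!model}
There is a $\Q$-factorial Fano 3-fold $X$ of Picard rank~$1$ and degree~$1$
with $|{-K_X}|=\emptyset$, whose only singularities are $14\times\half$.
\end{thm}

The main result is Theorem~\ref{th!main} in \S\ref{s!range}. The remainder of
the introduction describes the extremal example and collects the results that
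we quote. We prove Theorem~\ref{th!model} in \S\ref{s!model}, the upper bound
in \S\ref{s!bound} and its sharpness in \S\ref{s!extremal}. Some questions
that we do not answer are in \S\ref{s!final}.

\subsection{The range of degrees}
\label{s!range}

Riemann--Roch and the inequality $-K_X\cdot c_2\ge0$ of \cite{Ka,KMMT} show
that every weak Fano 3-fold of degree greater than~2 has an elephant. The
strict inequality of Iwai--Jiang--Liu \cite{IJL} extends this to degree~2. The
exact threshold is as follows.

\begin{thm}
\label{th!main}
\begin{enumerate}[(a)]
\item
Every weak Fano 3-fold $X$ satisfies
\[
-K_X^3\le 2h^0(X,-K_X)+\tfrac32,
\]
and if equality fails then $-K_X^3\le 2h^0(X,-K_X)+\tfrac43$. In particular,
$X$ has an elephant whenever $-K_X^3>3/2$.
\item
There is a Fano 3-fold of degree $3/2$ with no elephant. It has Picard
rank~$1$, Gorenstein index~$2$ and isolated singularities.
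\item
A weak Fano 3-fold with no elephant has even Gorenstein index. The degrees of
the Fano 3-folds of Gorenstein index~$2$ with no elephant are exactly $1/2$,
$1$ and $3/2$.
\end{enumerate}
\end{thm}

Table~\ref{tab!cases} lists the three cases of (c). The last of them also
settles a second extremal question.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\[
\begin{array}{c|ccc|l}
-K_X^3 & \text{basket} & -K_X\cdot c_2 & h^0(-2K_X) & \text{construction}\\
\hline
1/2 & 13\times\half & 9/2 & 3 & \text{Proposition~\ref{prop!half}}\\
1   & 14\times\half & 3   & 4 & \text{Theorem~\ref{th!model}}\\
3/2 & 15\times\half & 3/2 & 5 & \text{Proposition~\ref{prop!X}}
\end{array}
\]
\caption{Fano 3-folds of Gorenstein index 2 with no elephant. The basket and
$c_2$ are those of a terminal model.\label{tab!cases}}
\end{table}

\begin{cor}
\label{cor!15}
The maximal number of non-Gorenstein points on a weak Fano 3-fold with
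terminal singularities is $15$.
\end{cor}

\noindent
The upper bound here already follows from \cite{IJL}; the point is that it is
attained.

Part (a) rests on an inequality of Kawamata--Miyaoka type,
Proposition~\ref{prop!KM}. Such inequalities go back to Kawamata \cite{Ka}.
Effective versions are due to Liu--Liu \cite{LL} in Picard rank~1, and to
\cite{IJL} and H.~Liu \cite{Liu} in any rank. We prove the version we need in
\S\ref{s!bound}, following the Harder--Narasimhan method of those papers, and
claim no priority for it.

\subsection{Extending surfaces with $p_g=0$}
\label{s!sketch}

Suppose that $X$ is a Fano 3-fold of Gorenstein index~2 with no elephant, and
that $S\in|{-2K_X}|$ is a smooth surface missing the singularities. Then
$K_S=-K_X|_S$, so $S$ is of general type with $p_g=0$ and $K_S^2=-2K_X^3$. The
three rows of Table~\ref{tab!cases} therefore correspond to $K_S^2=1$, $2$
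and~$3$.

Many such surfaces are known as free quotients $T/G$, where $T\in|{-2K_V}|$
lies in a Fano 3-fold $V$ with an action of $G$. To construct $T/G$ one only
needs the fixed points of $G$ to miss~$T$. We need the singularities that they
cause on $V/G$ to be canonical.

For Theorem~\ref{th!model}, $V$ is an intersection of three quadrics, and the
action is the classical one for Campedelli surfaces with torsion $(\Z/2)^3$;
see \cite{Mi}. For degree $3/2$, both $V$ and $G$ are due to
Neves--Pignatelli \cite[\S2]{NP}, who use them to deform the Burniat surfaces
with $K^2=3$. They obtain $V\subset\P(1^7,2^8)$ by parallel unprojection of
eight planes in an intersection of three quadrics. Their $V$ has six
non-terminal points, each with a stabiliser of order~4. We describe $V$
torically, and compute the action on the crepant divisors over these points.
Each of the three orbits turns out to contribute four points $\half$ to a
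terminal model of $V/G$, which accounts for twelve of the fifteen.

\subsection{Review of Riemann--Roch}
\label{s!RR}

Any weak Fano 3-fold $X$ has a {\em terminal model}: a projective birational
morphism $f\colon X'\to X$ with $K_{X'}=f^*K_X$, where $X'$ is $\Q$-factorial
and terminal \cite[Theorems~6.23 and~6.25]{KM}. The degree and the spaces
$H^0(-mK)$ are the same for $X$ and $X'$.

Moreover, if $mK_{X'}$ is Cartier along $f^{-1}(P)$, then $mK_X$ is Cartier at
$P$. Indeed, by the relative basepoint-free theorem \cite[Theorem~3.24]{KM},
every large multiple of $mK_{X'}$ is the pullback of a Cartier divisor
near~$P$. In particular, $X$ and $X'$ have the same Gorenstein index.

The singularities of $X'$ determine a basket $\cB$ of pairs $(b,r)$, with
$0<b\le r/2$ and $b$ coprime to $r$, standing for quotient singularities
$\frac1r(1,-1,b)$. Each $r$ divides the Gorenstein index, and each
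non-Gorenstein point contributes at least one pair. Reid's formula
\cite[\S10]{YPG} and Kawamata--Viehweg vanishing give
\begin{align}
-K_X^3&=2h^0(X,-K_X)-6+s,
\qquad\text{where } s=\sum_{\cB}\frac{b(r-b)}r, \label{e!RR}\\
-K_{X'}\cdot c_2&=24-\sum_{\cB}\Bigl(r-\frac1r\Bigr). \label{e!c2}
\end{align}
Here $-K_{X'}\cdot c_2$ is computed on a resolution $U\to X'$ that is an
isomorphism over the smooth locus, as the product of $c_2(U)$ with the
pullback of $-K_{X'}$.

\subsection{Review of slopes of the tangent sheaf}
\label{s!slopes}

Let $U$ be a smooth projective 3-fold and $H$ a nef and big $\Q$-divisor
on~$U$. We measure slopes against the movable curve class $H^2$, and use three
results.
\begin{description}
\item[Bogomolov's inequality] \cite[Theorem~3.2]{La}.
A semistable torsion-free sheaf of rank $n$ on $U$ satisfies
$(2nc_2-(n-1)c_1^2)\cdot H\ge0$.
\item[Algebraicity] \cite[Theorem~1.1]{CP}.
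If $\cF\subset T_U$ is saturated of rank~1 and $c_1(\cF)\cdot H^2>0$,then $\cF$ is the relative tangent sheaf of a rational map to a surface, whose
general fibre is a rational curve.
\item[Generic nefness] \cite{Ou}.
If $X$ is projective, $\Q$-factorial and log canonical with $-K_X$ nef, then
every torsion-free quotient of $T_X$ has non-negative degree on every movable
curve class.
\end{description}

\section{The proof of Theorem~\ref{th!model}}
\label{s!model}

\subsection{Three diagonal quadrics}

Index the coordinates $x_v$ of $\P^6$ by the seven nonzero vectors
$v\in\F_2^3$. Choose distinct numbers $\lambda_v\in\C$, and define
\[
Y=\Bigl(\,\sum x_v^2=\sum\lambda_vx_v^2=\sum\lambda_v^2x_v^2=0\Bigr)
\subset\P^6 .
\]
All $3\times3$ minors of the coefficient matrix are nonzero. So at least four
coordinates are nonzero at each point of $Y$, and the Jacobian matrix has
rank~3 there. Thus $Y$ is a smooth 3-fold of degree~8 with $-K_Y=\cO_Y(1)$,
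and $\Pic Y\cong\Z$ by the Lefschetz theorem. The group $G=\Hom(\F_2^3,\F_2)$
acts on $Y$ by $x_v\mapsto(-1)^{g(v)}x_v$.

\begin{lem}
\label{lem!Y}
Each nonzero $g\in G$ has exactly $8$ fixed points on $Y$, and no point is
fixed by two different nonzero elements.
\end{lem}

\begin{proof}
The element $g$ fixes three coordinates and negates four, so its fixed locus
in $\P^6$ is $\P^2\sqcup\P^3$. The plane misses $Y$. On $\P^3$ the equations
determine the four squares $x_v^2$ up to a common factor, and none of them is
zero. This gives 8 points. The nonzero coordinates of any of these points
determine~$g$.
\end{proof}

Let $X=Y/G$. The 56 fixed points form 14 orbits of length~4, and each orbit
gives a point $\half$. The quotient map is \'etale in codimension~1, so $-K_X$
is ample of degree $8/8=1$. As a finite quotient of $Y$, the 3-fold $X$ is
$\Q$-factorial of Picard rank~1. Finally $s=7$, so \eqref{e!RR} gives
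$h^0(X,-K_X)=0$. This proves Theorem~\ref{th!model}.

\subsection{Projection from a singular point}

\begin{prop}
\label{prop!half}
The blowup $X'$ of one singular point of $X$ is a weak Fano 3-fold. Its
anticanonical model is a Fano 3-fold of degree $1/2$ and Gorenstein index~$2$
with no elephant.
\end{prop}

\begin{proof}
The chosen point corresponds to four of the eight fixed points of some
$g\in G$. Let $\widetilde Y\to Y$ be the blowup of all eight. Write $E_1$ for
the exceptional divisor over the chosen four, $E_2$ for that over the other
four, and $A$ for the pullback of $\cO_Y(1)$. The natural morphism
$\widetilde Y\to X'$ has degree~8, and pulls $-K_{X'}$ back to $A-E_1$.

The three coordinates fixed by $g$ cut out eight distinct points on $Y$, which
has degree~8. The intersection is therefore transverse, and $|A-E_1-E_2|$ is
free. It follows that $A-E_1$ is non-negative on every curve not contained
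in~$E_2$. It is trivial on $E_2$, so it is nef. Since $(A-E_1)^3=8-4=4$, the
divisor $-K_{X'}$ is nef of degree $1/2$.

The singularities of $X'$ are $13\times\half$, so $h^0(X',-K_{X'})=0$ by
\eqref{e!RR}. The morphism to the anticanonical model is crepant, so it
preserves all these invariants.
\end{proof}

\section{The upper bound}
\label{s!bound}

\subsection{A Kawamata--Miyaoka inequality}

\begin{prop}
\label{prop!KM}
A $\Q$-factorial terminal weak Fano 3-fold $X$ satisfies
\[
-K_X^3\le 4\,(-K_X\cdot c_2).
\]
\end{prop}

The work lies in bounding the slopes of rank~1 subsheaves of the tangent
sheaf. We begin with a calculation on surfaces.

\begin{lem}
\label{lem!surface}
Let $\Sigma\to\Gamma$ be a morphism from a smooth projective surface onto a
smooth curve, with general fibre $F\cong\P^1$. Write $F_t$ for the fibre over
$t\in\Gamma$, and set
\[
\Lambda=K_{\Sigma/\Gamma}-\sum_t\bigl(F_t-(F_t)_{\mathrm{red}}\bigr).
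\]
If $L$ is a $\Q$-divisor with $L\cdot F=1$, then $Z=\Lambda+2L-(L^2)F$ is
numerically equivalent to an effective $\Q$-divisor supported in fibres.
\end{lem}

\begin{proof}
The surface $\Sigma$ is obtained from a $\P^1$-bundle by blowing up points. We
prove by induction on the number of blowups that $Z\equiv\sum z_CC$, a finite
sum over components of fibres, where $z_C\ge0$ and
\begin{itemize}
\item[$(*)$]
if distinct components $C,C'$ of multiplicities $m,m'$ meet, then there is a
number $\alpha$ with $z_C\ge\alpha^2/m'$ and $z_{C'}\ge(1-\alpha)^2/m$.
\end{itemize}
On a $\P^1$-bundle we have $L\equiv-\frac12K_{\Sigma/\Gamma}+cF$ for some $c$.
Then $L^2=2c$, so $Z\equiv0$.

Now let $\sigma$ be the blowup of a point $P\in F_t$, with exceptional
curve~$E$. Any $\Q$-divisor of fibre degree~1 on the blowup has the form
$\sigma^*L-aE$. The new $\Lambda$ is $\sigma^*\Lambda+\varepsilon E$, where
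$\varepsilon=1$ if $P$ lies on one component of $F_t$, and $\varepsilon=0$ if
it lies on two. So the new $Z$ is
\[
\sigma^*Z+(\varepsilon-2a)E+a^2\sigma^*F_t .
\]
Denote its coefficients by $z'$. Those of the old components have not
decreased, so only the conditions involving $E$ need checking.

If $P$ lies on a single component $C$, of multiplicity $m$, then $E$ also has
multiplicity $m$, and
\[
z'_C\ge\frac{(ma)^2}m,\qquad
z'_E\ge1-2a+ma^2\ge\frac{(1-ma)^2}m .
\]
If $P=C\cap C'$, then $E$ has multiplicity $m+m'$. With $\alpha$ as in $(*)$,
\begin{align*}
z'_C&\ge\frac{\alpha^2}{m'}+\frac{(ma)^2}m\ge\frac{(\alpha+ma)^2}{m+m'},\\
z'_E&=z_C+z_{C'}-2a+(m+m')a^2
\ge\frac{(\alpha-m'a)^2}{m'}+\frac{(1-\alpha-ma)^2}m .
\end{align*}
In both cases $z'_E\ge0$, and $(*)$ holds for $C,E$. In the second case it
holds for $C',E$ by symmetry.
\end{proof}

Let $X$ be as in Proposition~\ref{prop!KM}, and let $U\to X$ be a resolution
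that is an isomorphism over the smooth locus. We write $H$ for the pullback of
$-K_X$ to $U$, or to any higher model. Note that $H^2\cdot E=0$ for every
divisor $E$ that is exceptional over~$X$.

\begin{lem}
\label{lem!rank1}
If $\cF\subset T_U$ is saturated of rank~$1$, then
$c_1(\cF)\cdot H^2\le\frac12H^3$.
\end{lem}

\begin{proof}
We may assume that $c_1(\cF)\cdot H^2>0$, so that $\cF$ comes from a rational
fibration in rational curves. By flattening and resolution
\cite[Lemma~7.3]{Vi}, this fibration has a model $\pi\colon W\to B$ with the
following properties: $W$ and $B$ are smooth and projective, $W\to U$ is a
birational morphism, the general fibre is $F\cong\P^1$, and every divisor that
$\pi$ contracts to a point is exceptional over~$X$.

Let $R=\sum(m_D-1)D$, where $D$ runs through the prime divisors whose image is
a curve, and $m_D$ is the multiplicity of $D$ in the pullback of that curve.
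Put $\Lambda=K_{W/B}-R$. Away from the divisors contracted to points,
$-\Lambda$ is the class of the relative tangent sheaf of~$\pi$. Hence
$c_1(\cF)\cdot H^2=-\Lambda\cdot H^2$.

The divisor $K_W+H$ is effective, because $X$ is terminal, so
$d=H\cdot F\ge2$. Set $L=H/d$ and $M=\pi_*(L^2)$. The class $M$ is nef, since
$M\cdot C=L^2\cdot\pi^*C\ge0$ for each curve $C\subset B$. We claim that
\begin{equation}
\label{e!claim}
Z\cdot L^2\ge0,\qquad\text{where }Z=\Lambda+2L-\pi^*M .
\end{equation}

As $Z\cdot F=0$, the divisor $Z$ is $\Q$-linearly equivalent to one that does
not dominate~$B$. So we can write
\[
Z\sim_\Q\pi^*A+D+E,
\]
where $E$ is contracted to finitely many points, $D$ is effective, and over
each curve of $B$ some prime divisor dominating that curve is absent from~$D$.

Take a general member $\Gamma$ of a very ample linear system on $B$. The
surface $\Sigma=\pi^{-1}(\Gamma)$ is smooth and misses~$E$. The restriction
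$Z|_\Sigma$ is the class in Lemma~\ref{lem!surface}, so it is numerically
equivalent to an effective divisor $D'$ supported in fibres. Then
$D'-D|_\Sigma\equiv(A\cdot\Gamma)F$, and Zariski's lemma gives
\[
D'-D|_\Sigma=\sum a_tF_t,\qquad\text{with }\sum a_t=A\cdot\Gamma .
\]
Each fibre of $\Sigma$ has a component that is absent from $D|_\Sigma$, so
each $a_t\ge0$. Thus $A$ is non-negative on ample classes, and therefore
on~$M$. Since $E\cdot L^2=0$, we obtain
$Z\cdot L^2=A\cdot M+D\cdot L^2\ge0$, which is \eqref{e!claim}.

Next, $L^2\cdot\pi^*M=M^2=L\cdot(\pi^*M)^2$. As $L$ is nef and big, $L^2$ is
positive on every nonzero nef class. Applying this first to $\Sigma$ and then
to $\pi^*M$ shows that $M\not\equiv0$ and $M^2>0$. The Hodge index inequality
\[
(L^2\cdot\pi^*M)^2\ge L^3\,\bigl(L\cdot(\pi^*M)^2\bigr)
\]
now gives $M^2\ge L^3$. By \eqref{e!claim},
$-\Lambda\cdot L^2\le2L^3-M^2\le L^3$. Multiplying by $d^2$, we get
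$-\Lambda\cdot H^2\le H^3/d\le H^3/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop!KM}]
The exceptional divisors of $U\to X$ lie over points, so
$c_1(U)\cdot H^2=c_1(U)^2\cdot H=H^3$. Let $\cG_1,\dots,\cG_k$ be the
Harder--Narasimhan factors of $T_U$, of ranks $n_i$, and put
\[
\mu_i=\frac{c_1(\cG_i)\cdot H^2}{n_iH^3}.
\]
Then $\mu_1>\dots>\mu_k$ and $\sum n_i\mu_i=1$. The sheaf $\cG_k$ determines a
torsion-free quotient of $T_X$ of the same degree, so $\mu_k\ge0$ by generic
nefness. It follows that $\mu_1\le\frac12$ if $n_1\ge2$. If $n_1=1$, the same
bound is Lemma~\ref{lem!rank1}.

The class $c_1^2-2c_2$ is additive in exact sequences. So Bogomolov's
inequality and the Hodge index theorem give
\[
H^3-2c_2(U)\cdot H
\le\sum_i\frac{c_1(\cG_i)^2\cdot H}{n_i}
\le H^3\sum_in_i\mu_i^2\le\mu_1H^3\le\frac12H^3 .\qedhere
\]
\end{proof}

\subsection{The extremal basket}

Theorem~\ref{th!main}(a) follows from \eqref{e!RR} and the next statement.

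\begin{prop}
\label{prop!basket}
For any weak Fano 3-fold, either $s\le22/3$, or $\cB=\{15\times(1,2)\}$ and
$s=15/2$.
\end{prop}

\begin{proof}
For each pair, define
\[
\ell(b,r)=r-\frac1r-\frac{3b(r-b)}r,
\]
and let $\ell$ be the sum of these numbers over $\cB$. By \eqref{e!c2},
Proposition~\ref{prop!KM} and \eqref{e!RR}, we have
$4(24-3s-\ell)\ge-K_X^3\ge s-6$. That is,
\begin{equation}
\label{e!linear}
13s+4\ell\le102 .
\end{equation}
Now $\ell(1,2)=0$. If $r\ge3$ then $2b\ne r$, so
\begin{equation}
\label{e!quarter}
\frac{b(r-b)}r\le\frac14\Bigl(r-\frac1r\Bigr)\le\ell(b,r).
\end{equation}

Suppose that $s>22/3$. Then $\ell<5/3$ by \eqref{e!linear}, and so every
$r\le6$. The relevant values are
\[
\begin{array}{c|ccccc}
(b,r)&(1,3)&(1,4)&(2,5)&(1,5)&(1,6)\\
\hline
\ell(b,r)&2/3&3/2&6/5&12/5&10/3
\end{array}
\]
If $\cB$ contains pairs with $r\ge3$, they therefore form one of the
collections $\{(1,3)\}$, $\{2\times(1,3)\}$, $\{(1,4)\}$ or $\{(2,5)\}$. Each
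collection determines $s$ modulo $\frac12\Z$, and the least values above
$22/3$ are $23/3$, $47/6$, $31/4$ and $77/10$ respectively. In every case
$s\ge23/3$ and $\ell\ge2/3$, so $13s+4\ell\ge307/3$. This contradicts
\eqref{e!linear}.

Hence $\cB=\{N\times(1,2)\}$ with $22/3<N/2\le102/13$, and $N=15$.
\end{proof}

\section{A Fano 3-fold of degree $3/2$}
\label{s!extremal}

\subsection{The cuboctahedron}

Let $e_1,e_2,e_3$ be the standard basis of $\Z^3$, and let $x,y,z$ be the
corresponding coordinates on the torus $(\C^*)^3$. The twelve vectors
$\pm e_i\pm e_j$, with $i<j$, are the vertices of a cuboctahedron. Let $V$ be
the toric 3-fold defined by the cones over its eight triangular and six square
faces.

The divisor $-K_V$ is ample, with polytope
\[
P=\{\,m\in\mathbb R^3 : |m_i|+|m_j|\le1\text{ for all }i\ne j\,\}.
\]
This is the cube $[-\frac12,\frac12]^3$ with a pyramid of height $\frac12$ on
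each face. It has volume~2, so $-K_V^3=12$. Its lattice points are the origin
and the six apexes, so
\begin{equation}
\label{e!sections}
H^0(V,-K_V)=\langle\,1,\ x^{\pm1},\ y^{\pm1},\ z^{\pm1}\rangle\cdot\theta,
\qquad\theta=x\partial_x\wedge y\partial_y\wedge z\partial_z .
\end{equation}

Consider the three commuting involutions
\[
g_1=(x^{-1},y,-z),\qquad g_2=(-x,y^{-1},z),\qquad g_3=(x,-y,z^{-1}).
\]
Each $g_i$ is a translation of the torus composed with the automorphism
$e_i\mapsto-e_i$ of the fan, so it extends to~$V$. Together they generate a
group $G\cong(\Z/2)^3$. (To compare with \cite{NP}, put $x=x_{10}/x_{00}$,
$y=x_{20}/x_{00}$ and $z=x_{30}/x_{00}$. The $g_i$ become the generators
$\alpha_1\beta_2$, $\alpha_2\beta_3$, $\alpha_3\beta_1$ used there.)

\begin{lem}
\label{lem!noinv}
There are no nonzero $G$-invariant sections of $-K_V$.
\end{lem}

\begin{proof}
Each $g_i$ sends $\theta$ to $-\theta$. So if $f\theta$ is invariant, then
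$g_i^*f=-f$ for each~$i$. The four subspaces $\langle1\rangle$,
$\langle x^{\pm1}\rangle$, $\langle y^{\pm1}\rangle$ and
$\langle z^{\pm1}\rangle$ in \eqref{e!sections} are $G$-stable, and they are
fixed pointwise by $g_1$, $g_3$, $g_1$ and $g_2$ respectively. Hence $f=0$.
\end{proof}

\subsection{The fixed points}

Subdivide each square face into four triangles at its centre $\pm e_i$. This
gives a projective, crepant, $G$-equivariant morphism $\widetilde V\to V$. The
positive octant is now the union of the three smooth cones
$\langle e_i,\,e_i+e_j,\,e_i+e_k\rangle$, where $\{i,j,k\}=\{1,2,3\}$, and the
cone
\[
\langle e_1+e_2,\ e_1+e_3,\ e_2+e_3\rangle .
\]
The generators of this last cone span a sublattice of index~2, and half their
sum is a lattice point, so it defines a point $\half$. The other octants are
obtained by changing signs. Thus $\widetilde V$ is smooth apart from
$8\times\half$, and $G$ permutes these eight points freely.

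\begin{lem}
\label{lem!fixed}
The fixed loci on $\widetilde V$ of the seven nontrivial elements of $G$ are
pairwise disjoint and lie in the smooth locus. Each $g_i$ fixes $8$ isolated
points and $4$ disjoint smooth curves. Each of the other four elements fixes
exactly $8$ points.
\end{lem}

\begin{proof}
An element $g\in G$ acts on the fan by changing the signs of some coordinates.
Every cone lies in a closed octant. So $g$ preserves a cone, and with it the
corresponding torus orbit, only if those coordinates vanish on the cone.
Cyclic permutation of $x,y,z$ permutes the $g_i$, which leaves three cases.

\paragraph{The element $g_1g_2g_3=(-x^{-1},-y^{-1},-z^{-1})$}
It preserves only the open orbit. There it fixes the 8 points
$x^2=y^2=z^2=-1$.

\paragraph{The element $g_1g_2=(-x^{-1},y^{-1},-z)$}
It preserves the zero cone and the rays through $\pm e_3$. Their orbits form
the open set $(\C^*)^2\times\P^1$, and the fixed points are
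\[
x^2=-1,\qquad y^2=1,\qquad z\in\{0,\infty\}.
\]

\paragraph{The element $g_1=(x^{-1},y,-z)$}
It preserves the cones in the plane spanned by $e_2$ and $e_3$. Their orbits
form the open set $\C^*\times T$, where $T$ is the blowup of $\P^1\times\P^1$,
with coordinates $y,z$, at its four torus-fixed points. On $T$, the involution
$(y,-z)$ fixes the strict transforms of the curves $z=0$ and $z=\infty$. It
also fixes four isolated points, where the exceptional curves meet the strict
transforms of $y=0$ and $y=\infty$. Taking the product with $\{x=\pm1\}$ gives
4 curves and 8 points.

\medskip
None of these loci contains a torus-fixed point of $\widetilde V$, so they
miss its singularities. We check disjointness orbit by orbit. In the open
orbit, only $g_1g_2g_3$ has fixed points. In the orbits of the rays through
$\pm e_3$, only $g_1$ and $g_1g_2$ have fixed points, and these satisfy
$x^2=1$ and $x^2=-1$ respectively. The rays through $\pm e_1$ and $\pm e_2$
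follow by symmetry. The orbits of the other rays contain no fixed points.
Finally, a 2-dimensional cone lies in at most one coordinate plane, so at most
one nontrivial element preserves it.
\end{proof}

\subsection{The quotient}

\begin{prop}
\label{prop!X}
The quotient $X=V/G$ is a Fano 3-fold of degree $3/2$ with no elephant. It has
Picard rank~$1$, Gorenstein index~$2$ and isolated singularities. It has a
terminal model whose singularities are exactly $15\times\half$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem!fixed}, all stabilisers on $\widetilde V$ have order at
most~2. The 56 isolated fixed points give 14 points $\half$ on
$\widetilde V/G$, and the eight singular points of $\widetilde V$ give one
more. The remaining singularities of $\widetilde V/G$ are disjoint smooth
curves, along which it is locally the product of $\C$ and an $A_1$ surface
singularity. Blowing up these curves resolves them crepantly. The result is a
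projective 3-fold $X'$ whose singularities are $15\times\half$.

No nontrivial element of $G$ fixes a divisor pointwise. So the quotient maps
from $\widetilde V$ and from $V$ are \'etale in codimension~1, and $-K_X$ is
ample of degree $12/8=3/2$. Since $\widetilde V\to V$ is crepant, so are both
morphisms
\[
X'\longrightarrow\widetilde V/G\longrightarrow X .
\]
Therefore $X$ is canonical, with terminal model $X'$, and it has Gorenstein
index~2 by \S\ref{s!RR}. The fixed curves lie in the exceptional divisors of
$\widetilde V\to V$, which are contracted to points, so the singularities of
$X$ are isolated. By Lemma~\ref{lem!noinv},
\[
H^0(X,-K_X)=H^0(V,-K_V)^G=0 ,
\]
in agreement with \eqref{e!RR} for $s=15/2$.

It remains to compute the Picard rank. The space $\Pic(X)\otimes\Q$ embeds in
the $G$-invariant part of $\Pic(V)\otimes\Q$. By averaging, an invariant class
is given by a function that is linear on each cone of the fan of $V$ and
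invariant under all sign changes. Such a function takes a single value
$a_{ij}$ on the four vectors $\pm e_i\pm e_j$. Linearity on the cone over the
square with centre $e_i$ forces $a_{ij}=a_{ik}$. So the three values agree,
and the rank is~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th!main}]
Part (a) was proved in \S\ref{s!bound}, and (b) is Proposition~\ref{prop!X}.

For (c), suppose that $h^0(X,-K_X)=0$, so that $s=6-K_X^3>6$. If $\cB$ did not
contain $(1,2)$, then \eqref{e!quarter}, \eqref{e!c2} and
Proposition~\ref{prop!KM} would give $s<6$. So the Gorenstein index is even.
If it is~2, then $\cB=\{N\times(1,2)\}$ and $-K_X^3=N/2-6$. By (a), this
degree is $1/2$, $1$ or $3/2$. The three values are realised in
Proposition~\ref{prop!half}, Theorem~\ref{th!model} and
Proposition~\ref{prop!X}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor!15}]
By \S\ref{s!RR}, a terminal model has a non-Gorenstein point over each
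non-Gorenstein point of the given 3-fold. Each contributes at least $3/2$ to
the sum in \eqref{e!c2}. That sum is less than 24 by
Proposition~\ref{prop!KM}, so there are at most 15 such points. The 3-fold
$X'$ in the proof of Proposition~\ref{prop!X} has exactly~15.
\end{proof}

\section{Final remarks}
\label{s!final}

Our bounds are sharp for Fano 3-folds with canonical singularities, and for
weak Fano 3-folds with terminal singularities. We have not determined the
sharp bounds when one requires both that $X$ is terminal and that $-K_X$ is
ample: the terminal model in \S\ref{s!extremal} contains divisors that its
anticanonical morphism contracts. In this smaller class, our results place the
largest degree without an elephant between $1$ and $3/2$, and show that the
largest number of non-Gorenstein points is 14 or~15.

We also do not know whether the 3-fold of Proposition~\ref{prop!X} is the only
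one of degree $3/2$ with no elephant. By \S\ref{s!sketch}, this is related to
asking which surfaces with $p_g=0$ and $K^2=3$ extend to Fano 3-folds.

The analogous problem for $|{-2K_X}|$ is untouched here. Chen--Chen \cite{CC}
show that $h^0(X,-6K_X)>0$ always, and reduce the case $h^0(X,-2K_X)=0$ to a
short list of baskets. All the examples above have $h^0(X,-2K_X)\ge3$, and we
do not know whether any basket on that list occurs.

\end{document}
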